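\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand\soc{{\sf soc}}
\newcommand\Aut{{\sf Aut}}
\newcommand\Hom{{\sf Hom}}
\newcommand\Tr{{\sf Tr}}
\newcommand\diag{{\sf diag}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\Sp{{\sf Sp}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PGL{{\sf PGL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\AGL{{\sf AGL}}
\newcommand\GammaL{{\sf \Gamma L}}
\newcommand\AGammaL{{\sf A\Gamma L}}
\newcommand\PGammaL{{\sf P\Gamma L}}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\calB{\mathcal B}
\newcommand\calE{\mathcal E}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
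\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Imprimitive rank 3 groups]{On imprimitive rank 3 permutation groups with an arbitrary component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An imprimitive group which is $2$-transitive on its blocks and on each block has rank $3$ for an evident reason if the pointwise stabiliser of one block, in the kernel of the action on blocks, is transitive on another block. We describe the finite imprimitive rank $3$ groups which do not arise in this way, apart from those of eleven degrees. They are the known semiprimitive groups, eight individual groups, and subgroups of explicit soluble groups defined by a local ring or a Gold function. In all degrees we determine the possible numbers and sizes of blocks for those which are not semiprimitive.
\end{abstract}

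\section{Introduction}

The theory of finite permutation groups of rank $3$ was begun by Higman \cite{Higman}, and the primitive ones were classified in the 1980s (see \cite{Liebeck,LS}). Devillers, Giudici, Li, Pearce and Praeger \cite{DGLPP} classified the quasiprimitive ones, and dealt with the imprimitive groups that induce an almost simple group on a block. Our aim is to remove the restriction on the action on a block. All groups are finite, and we work under the following hypothesis.

\begin{hypothesis}\label{hyp}
The group $G$ is transitive on $\Omega$ and preserves a partition $\calB$ into $n\geq2$ blocks of size $m\geq2$. Both $X=G^{\calB}$ and the \emph{component} $H=G_B^B$, for $B\in\calB$, are $2$-transitive. The kernel of $G$ on $\calB$ is $K$.
\end{hypothesis}

Every imprimitive rank $3$ group satisfies Hypothesis \ref{hyp}, and $\calB$ is then its only nontrivial block system \cite{Higman,DGLPP}. The group $G$ is \emph{full} if it contains $\soc(H)^n$. We call it \emph{$2$-full} if $K_{(B)}$ is transitive on $B'$ for distinct $B,B'\in\calB$. Full groups are $2$-full, and $2$-full groups have rank $3$ \cite[Section 2]{HLZ}. By \cite[Theorem 1.2]{DGLPP}, a rank $3$ group with $H$ almost simple is full, or quasiprimitive, or in Line 1 or 2 of Table \ref{table}.

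The affine case has been studied since. A transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular. The semiprimitive rank $3$ groups were classified by Baykalov, Devillers and Praeger \cite{BDP}, Huang, Li and Zhu \cite{HLZ}, and Li, Yi and Zhu \cite{LYZ}. Moreover \cite[Theorem 2]{HLZ} divides the rank $3$ groups with $H$ affine into four classes:
\begin{itemize}
\item[(A)] certain semiprimitive groups;
\item[(B)] groups with a regular normal subgroup;
\item[(C)] the $2$-full groups;
\item[(D)] groups with an elementary abelian self-centralising normal subgroup, in which $K_{(B)}$ is nontrivial and intransitive on $B'$.
\end{itemize}
Classes (B) and (D) are not classified there. Li, Liu, Yi and Zhu \cite{LLYZ} settled the part of (B) in which the regular subgroup is an elementary abelian $p$-group and $O_p(G_\alpha)=1$.

To state our result we need two kinds of soluble groups of degree $q^2$, where $q=p^d$ and $p$ is prime. First, let $R$ be $\FF_q[\pi]/(\pi^2)$, or the Galois ring of order $q^2$ and characteristic $p^2$ with $\pi=p$. Let $\sigma$ be the Frobenius automorphism of $R$, which fixes $\pi$. Then $\AGammaL(1,R)$ is the group of maps $x\mapsto ax^{\sigma^j}+b$, with $a\in R^*$ and $b\in R$.

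Second, let $p=2$ and $\theta=2^r$, where $0<r<d/2$ and $\gcd(1+\theta,q-1)=1$. Let $\Phi$ be the $\FF_q$-span of the functions $1,x,x^\theta,x^{1+\theta}$, together with $x^{q/2}$ if $d=2r+2$. Then $\Gamma_\theta(q)=\Phi\rtimes\AGammaL(1,q)$ is the group of permutations
\[
(x,y)\mapsto\bigl(x',\,z^{1+\theta}y^{\tau}+f(x')\bigr),\qquad x'=zx^\tau+u,
\]
of $\FF_q^2$, with $z\in\FF_q^*$, $u\in\FF_q$, $\tau\in\Aut(\FF_q)$ and $f\in\Phi$. Finally, put
\[
\calE=\{4,\,8,\,9,\,16,\,25,\,27,\,64,\,81,\,256,\,729,\,4096\}.
\]

\begin{theorem}\label{main}
Suppose that $G$ satisfies Hypothesis {\rm\ref{hyp}} and has rank $3$. Then, up to permutation isomorphism, one of the following holds:
\begin{enumerate}
\item $G$ is $2$-full;
\item $G$ is semiprimitive, and so is known by \cite{BDP,DGLPP,HLZ,LYZ};
\item $G$ is one of the eight groups in Table $\ref{table}$;
\item $n=m=q=p^d$ with $p\mid d$, and either $G$ is a subgroup of $\AGammaL(1,R)$ containing the translations, or $p=2$ and $G\leq\Gamma_\theta(q)$ for some $\theta$;
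\item $n=m\in\calE$.
\end{enumerate}
Conversely, the groups in $(1)$ and $(3)$ have rank $3$.
\end{theorem}

The numerical conditions are best possible.

\begin{corollary}\label{cor}
There is a rank $3$ group with $n$ blocks of size $m$ which is neither $2$-full nor semiprimitive if and only if
\begin{itemize}
\item[(i)] $(n,m)$ is $(2,6)$, $(2,8)$, $(2,12)$, $(7,4)$ or $(15,8)$; or
\item[(ii)] $n=m\in\{8,9,25,81\}$; or
\item[(iii)] $n=m=p^d$ with $p$ a prime dividing $d$.
\end{itemize}
\end{corollary}

\begin{remark}
The first arXiv version of \cite{HLZ} asks whether class (D) is nonempty. Examples \ref{ring} and \ref{gold} give infinite families in (D), and the second family is not in (B). The published version of \cite{HLZ} has a further section of examples, and we claim no priority for isolated small groups.
\end{remark}

\begin{remark}
Theorem \ref{main} is not a list of all imprimitive rank $3$ groups. The $2$-full groups are characterised but not enumerated, we do not list the subgroups in (4) up to conjugacy, and we do not enumerate the groups in the eleven degrees of (5).
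\end{remark}

The examples are in Section \ref{sec:ex}. Section \ref{sec:red} reduces the problem to an affine action of the stabiliser of two blocks. Sections \ref{sec:as} and \ref{sec:aff} treat almost simple and affine $X$, and Section \ref{sec:one} treats $X\leq\AGammaL(1,q)$ and completes the proofs. We use the classification of $2$-transitive groups, and so the Classification of Finite Simple Groups. The subgroup $L$ and the use of Guralnick's theorem in Section \ref{sec:red} come from \cite{HLZ}. The comparison of digits of exponents in Section \ref{sec:one} follows the method of Kyureghyan \cite{K} and of Charpin and Kyureghyan \cite{CK} for power functions.

\section{Table and examples for Theorem \ref{main}}\label{sec:ex}

\begin{table}[ht]
\begin{tabular}{|l|l|l|l|l|}
\hline
Line&$n$&$m$&$G$&Reference\\ \hline
1&2&6&$M_{10}$, $\PGL(2,9)$, $\Aut(A_6)$&\cite{DGLPP}\\
2&2&12&$\Aut(M_{12})$&\cite{DGLPP}\\
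3&2&8&$\Aut(\AGL(3,2))\cong 2^4\rtimes\GL(3,2)$&\cite{HLZ,LLYZ}\\
4&7&4&$2^3\cdot\GL(3,2)$&Example \ref{oct}\\
5&15&8&$2^4\rtimes A_7$, $2^4\rtimes A_8$&Example \ref{a7}\\ \hline
\end{tabular}
\medskip
\caption{The individual groups}\label{table}
\end{table}

In each example below $K_{(B)}$ is nontrivial and intransitive on $B'$, so $G$ is neither semiprimitive nor $2$-full. As $K$ is transitive on $B$, the rank is $3$ provided that $G_{B,B'}$ is transitive on $B\times B'$. We write $\Tr$ for the absolute trace.

\begin{example}\label{oct}
Let $G=2^3\cdot\GL(3,2)$ be the group of automorphisms of the real octonions permuting the imaginary units $\pm e_1,\dots,\pm e_7$. Let $\Omega$ consist of the $28$ pairs $\pm(e_i\pm e_j\pm e_k)$ with $\{i,j,k\}$ a line of the Fano plane. The lines give $7$ blocks of size $4$. Label so that $e_1e_2=e_3$ and $e_1e_4=e_5$. The sign changes in $G$ have two orbits on the pairs of points $\pm(e_1+s_2e_2+s_3e_3)$, $\pm(e_1+s_4e_4+s_5e_5)$, distinguished by $s_2s_3s_4s_5$. The automorphism fixing $e_1,e_4$ and mapping $e_2$ to $e_3$ interchanges these orbits.
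\end{example}

\begin{example}\label{a7}
Let $M=\FF_2^4$, and let $X$ be $\GL(M)\cong A_8$ or its $2$-transitive subgroup $A_7$. For $0\neq x\in M$ the group $X_x$ induces $\GL(3,2)$ on $M/\la x\ra$, and $\GL(3,2)$ has a transitive affine action on that space. Inducing this action of $M\rtimes X_x$ gives an action of $G=M\rtimes X$ with $15$ blocks $B_x=M/\la x\ra$.

Let $\ell=\la x,y\ra$ have dimension $2$. The four $M$-orbits on $B_x\times B_y$ form an affine space over $M/\ell$. The group $Q=\Hom(M/\ell,\ell)\leq A_8$ acts on it by translations, and its subgroups $Q_z=\Hom(M/\ell,\la z\ra)$, $0\ne z\in\ell$, consist of transvections and the identity. Now $Q_x$ is trivial on $B_x$. It is transitive on $B_y/\la x\ra$, because a Sylow $2$-subgroup of $\GL(3,2)$ is transitive on $B_y$ and $S_3$ is not transitive on four points. The same holds with $x$ and $y$ interchanged. Hence the kernel of $Q$ on the four orbits, being $\GL(M/\ell)$-invariant, is $Q_{x+y}$. Since $A_7$ contains no transvection and $|A_7\cap Q|=4$, in both cases $X\cap Q$ is transitive on the four orbits.
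\end{example}

\begin{example}\label{ring}
Let $p\mid d$. Write the units of $R$ as $z(1+\pi b)$ with $z^{q-1}=1$ and $b\in\FF_q$. Let $G\leq\AGammaL(1,R)$ be the kernel of the homomorphism sending the map with multiplier $z(1+\pi b)$ and automorphism $\sigma^j$ to $\Tr(b)-j\in\FF_p$. The stabiliser of $0$ and of the block $1+\pi R$ induces on this block the maps $y\mapsto y^{p^j}+b$ with $\Tr(b)=j$. So it is transitive there, while $K_{(\pi R)}$ has $p$ orbits.
\end{example}

\begin{example}\label{gold}
Let $q=2^d$ with $d$ even, and $\theta=2^r$ with $0<r<d/2$ and $d/\gcd(r,d)$ odd. Let $E$ be the fixed field of $x\mapsto x^\theta$. Let $G$ consist of the elements of $\Gamma_\theta(q)$ for which $\tau$ is $x\mapsto x^{2^j}$ and
\[
f(x)=ax^{1+\theta}+w^\theta x+wx^\theta+b,\qquad a\in E,\quad w,b\in\FF_q,\quad \Tr(a)=j.
\]
This is a subgroup. As $\FF_q=E\oplus\{w+w^\theta: w\in\FF_q\}$, the stabiliser of $(0,0)$ and of the block $x=1$ induces on this block the same maps as in Example \ref{ring}.

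A regular normal subgroup would contain the maps $(x,y)\mapsto(x,y+b)$ and induce the translations on $\calB$. By invariance under the maps $(x,y)\mapsto(zx,z^{1+\theta}y)$, it would consist of the elements with $z=1$, $j=0$, $a=0$ and $w=\gamma u$, for a constant $\gamma$. Conjugation by an element with $j=1$ replaces $\gamma$ by $\gamma^2+a$, where $\Tr(a)=1$. So there is no such subgroup.
\end{example}

\begin{example}\label{small}
We give affine examples $M\rtimes G_0$ with $n=m\in\{8,9,25,81\}$.

(a) Let $N=\FF_2^3$ and $M=N\oplus N^*$. The quadratic forms on $N$ are a complement to the constants in the permutation module of $\GL(N)$ on seven vectors. By Shapiro's lemma there is a cocycle $g\mapsto\phi_g$, with values in the quadratic forms, such that $g\mapsto\phi_g(v)$ is the sign character of $\GL(N)_v\cong S_4$. Let $G_0$ consist of the maps $(x,y)\mapsto(gx,gy+\lambda(gx))$, where $\lambda\in\Hom(N,N^*)$ and $\lambda(x)(x)=\phi_g(x)$. The elements with $g=1$ have two orbits on $v+N^*$, and an element with $g\in S_4$ odd interchanges them.

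(b) For $p=3,5$ let $\mathcal O$ be the $p$-adic ring $\ZZ_3$ or $\ZZ_5[\sqrt5]$, with uniformiser $\pi$. Then $\SL(2,\mathcal O)$ has a subgroup $Y$ mapping isomorphically onto $\SL(2,p)$. Put $R=\mathcal O/\pi^2$, $M=R^2$ and $G_0=(1+\pi R)\times Y$. An element of $Y$ of order $p$ has trace $-1$ or $(-1\pm\sqrt5)/2$, which is not $2$ in $R$. So it has no eigenvector outside $\pi M$ with eigenvalue in $1+\pi R$. Hence $G_0$, of order $p^4-p^2$, is regular on $M\setminus\pi M$.

(c) Let $Y=2^{1+4}.A_5$ be the preimage in $\Sp(4,\ZZ_3)\cong{\sf Spin}(5,\ZZ_3)$ of the monomial group $2^4\rtimes A_5$. Its image in $\Sp(4,3)$ has index $27$, so is transitive on the $80$ nonzero vectors. Let $\Lambda$ be the space of endomorphisms of $\FF_3^4$ which are self-adjoint for the symplectic form $[\,,]$; then $\Lambda x=x^\perp$ for $x\ne0$. Put $M=(\ZZ/9)^4$ and $G_0=(1+3\Lambda)Y$. An element $g\in Y$ of order $3$ satisfies $g^2+g+1=0$. It is not self-adjoint modulo $3$, so $[gy,y]$ is a unit for some $y$. For $x=(g-1)y$ we have $gx-x=-3gy$, and $[gy,x]$ is a unit. Thus $g$ permutes transitively the three orbits of $1+3\Lambda$ on $x+3M$.
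\end{example}

\section{Rank 3 groups with an affine component}\label{sec:red}

A \emph{transitive linear group} is a subgroup of $\GL(d,p)$ transitive on the nonzero vectors. These were classified by Huppert and Hering; see \cite[Appendix 1]{Liebeck}.

\begin{theorem}\label{hering}
A transitive linear group $Y\leq\GL(d,p)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $Y\leq\GammaL(1,p^d)$.
\item[(b)] $p^d=q^a$, and $Y\leq\GammaL(a,q)$ has a transitive normal subgroup $S$ which is $\SL(a,q)$ with $a\geq2$, or $\Sp(a,q)$ with $a\geq4$, or $G_2(q)'$ with $a=6$ and $q$ even, or $A_6$ or $A_7$ with $p^d=16$.
\item[(c)] $Y$ has a normal subgroup $Q_8$ with $p^d\in\{5^2,7^2,11^2,23^2\}$, or $2^{1+4}$ with $p^d=3^4$, or $\SL(2,5)$ with $p^d\in\{3^4,11^2,19^2,29^2,59^2\}$, or $\SL(2,13)$ with $p^d=3^6$.
\end{itemize}
\end{theorem}

A normal subgroup of $Y$ acts homogeneously, since $Y$ is transitive. From this and the list we have:
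\begin{itemize}
\item[(H1)] abelian normal subgroups of $Y$ are cyclic;
\item[(H2)] if a nontrivial normal subgroup of $Y$ has trivial Fitting subgroup, then its socle is a simple group $S$ as in (b);
\item[(H3)] a noncyclic abelian chief factor of $Y$ has order $4$, in which case $p^d\geq9$, or has order $16$ and carries a nonzero $Y$-invariant quadratic form.
\end{itemize}

\begin{lemma}\label{gur}
Let $S\ne1$ be a normal subgroup of a transitive group of affine transformations of an $\FF_p$-space $W$. Suppose that $S$ contains no nontrivial translation, and that its linear part is normal in some transitive linear group on $W$. Then $|W|=8$, $S\cong\GL(3,2)$, and $S$ is transitive on $W$.
\end{lemma}
\begin{proof}
We have $O_p(S)=1$. Also $O_{p'}(S)=1$, as otherwise it would have a unique fixed point. So (H2) applies, and the orbits of the socle $T$ have a common length $p^k>1$. By Guralnick \cite{Gur}, a simple group with a proper subgroup of index $p^k$ is $A_{p^k}$, or $\PSL(a,q)$ with $p^k=(q^a-1)/(q-1)$, or one of $\PSL(2,11)$, $M_{11}$, $M_{23}$, $\PSU(4,2)$ with $p^k=11,11,23,27$ respectively. Hence $p^k=8$ and $T$ is $\SL(3,2)$ or $\SL(4,2)$. In the second case a subgroup $A_7$ would fix a point in each of two orbits, and so a nonzero vector, which is false.
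\end{proof}

Suppose now that $G$ satisfies Hypothesis \ref{hyp}, that $H$ is affine of degree $m=p^d$, and that $K\neq1$. Denote the blocks by $B_i$, and let $L=K\cap\soc(H)^n$. A minimal normal subgroup of $G$ inside $K$ lies in $L$, so $L$ induces all translations on each block. Writing $L$ additively, for $i\neq j$ put
\[
L_i=L_{(B_i)},\qquad V_i=L/L_i,\qquad W_{ij}=L/(L_i+L_j),\qquad |W_{ij}|=p^c.
\]
The set $A_{ij}$ of $L$-orbits on $B_i\times B_j$ is an affine space over $W_{ij}$, on which $G_{B_i,B_j}$ acts affinely. The group $G$ has rank $3$ if and only if this action is transitive. If $c=0$ then $G$ is $2$-full.

\begin{lemma}\label{kernel}
If $G$ has rank $3$ and $c>0$, then $K=L$ or $G$ is as in Line $3$ of Table $\ref{table}$.
\end{lemma}
\begin{proof}
The $K$-modules $V_i$ are homogeneous, and any two have a common nonzero quotient. So they have the same kernel, namely $L$, and $K/L$ is normal in a transitive linear group on $V_i$. Suppose that $K\ne L$. If $O_{p'}(K/L)\neq1$, then this group has a unique fixed point in $A_{ij}$, contradicting transitivity. By (H2), $K$ is therefore irreducible on $V_i$, so $c=d$ and $L_i=0$. By Lemma \ref{gur}, $K\cong\AGL(3,2)$ is transitive on $B_i\times B_j$. The stabilisers in $K$ of points of different blocks are thus nonconjugate complements to $L$. There are two classes of complements, so $n=2$ and $G$ interchanges the classes. As $Z(K)=1$ and $|{\sf Out}(K)|=2$, we have $G=\Aut(K)$.
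\end{proof}

If $K=L$ and $c=d$ then $K$ is semiregular. A rank $3$ group with $K$ semiregular is semiprimitive, since its intransitive normal subgroups lie in $K$. This leaves the following situation, which we assume until the end of Section \ref{sec:one}.

\begin{hypothesis}\label{hyp2}
$G$ satisfies Hypothesis {\rm\ref{hyp}} and has rank $3$, $H$ is affine, $K=L$, and $0<c<d$.
\end{hypothesis}

Now $X=G/L$ acts on $L$, and $L$ is a submodule of the induced module $F=\prod_iV_i$. Choosing an origin in each block embeds $G$ in $F\rtimes X$. The elements above $g\in X$ are the $f_gg$, with $f_g$ running over a coset of $L$. The class $\xi\in H^1(X,F/L)$ of $g\mapsto f_g+L$ determines $G$ up to conjugacy under $F$. An element $g$ of the stabiliser $X_{ij}$ of two blocks acts on $A_{ij}=W_{ij}$ by
\begin{equation}\label{act}
w\mapsto gw+f_g(i)-f_g(j),
\end{equation}
where $f_g(i)\in V_i$ and $f_g(j)\in V_j$ are read in $W_{ij}$.

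\begin{lemma}\label{props}
The following properties hold.
\begin{itemize}
\item[(P1)] $X_i$ induces a transitive linear group on $V_i$, and the kernel of this action is intransitive on the other blocks.
\item[(P2)] $X_{ij}$ is reducible on $V_i$, and its Sylow $p$-subgroups are transitive on $A_{ij}$. In particular $p^c$ divides $|X_{ij}|$, and $\xi\neq0$.
\item[(P3)] If $c=d-1$ then $|L|=pm$, and the $L_i$ are distinct subgroups of order $p$. In particular, $m=4$ implies $n\leq7$.
\end{itemize}
\end{lemma}
\begin{proof}
The subspace $(L_i+L_j)/L_i$ of $V_i$ is proper, nonzero and $X_{ij}$-invariant. It cannot be independent of $j$, since $X_i$ is irreducible. This and (\ref{act}) give (P1) and (P2). The subspaces $V_i^*$ of $L^*$ have dimension $d$, span $L^*$, meet pairwise in dimension $c$, and by irreducibility have no common nonzero vector. If $c=d-1$ they must lie in a subspace of dimension $d+1$, which gives (P3).
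\end{proof}

\section{The case when $X$ is almost simple}\label{sec:as}

We go through the almost simple $2$-transitive groups, as listed in \cite[Theorem 5.1]{DGLPP}. Put $T=\soc(X)$.

\begin{prop}\label{as1}
If $X$ is almost simple, then either $T=\PSL(a,q)$ with $a\geq3$, acting on projective points, or $X=A_7$ and $n=15$.
\end{prop}
\begin{proof}
Let $Y$ be the group induced by $X_i$ on $V_i$.

Suppose that $T$ is $\PSL(2,q)$, $\PSU(3,q)$, ${\sf Sz}(q)$ or ${\sf Ree}(q)$ in its natural action, with $q$ a power of the prime $r$. Then $U=O_r(T_i)$ is regular on the other blocks, and the chief factors of $X_i$ within $U$ have order $q$ or $q^2$. By (P1) the image of $U$ in $Y$ is nontrivial, and by (H1) its centre is cyclic. So $q=r$, and $T$ is $\PSL(2,r)$ or $\PSU(3,r)$ with $U$ faithful. The latter contradicts (H3). In the former case $Y=C_r\rtimes C_e$ is a Frobenius group with $e\in\{r-1,(r-1)/2\}$, and $p\mid e$ by (P2). As $C_r$ acts homogeneously, $e\mid d$. Also $m-1$ divides $re/p$, so $p^e-1\leq(2e+1)e/p$. This forces $p=2$, $r=5$ and $2^d-1=5$, which is absurd.

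If $X=\PGammaL(2,8)$ and $n=28$, then $|X_i|=54$ and $|X_{ij}|=2$. So $m=4$, contrary to (P3).

In each other case to be excluded, $X_i$ is almost simple and its socle is transitive on the other blocks. So $X_i\cong Y$ by (P1). Comparing the point stabilisers with (H2), and noting that neither $M_{10}$ nor $S_8$ lies in $\GL(4,2)$, we find that $m=16$ and either $T=A_n$ with $6\leq n\leq9$, or $X=\PSL(2,11)$ with $n=11$. For $7\le n\le9$ the group $X_{ij}$ contains an element of order $5$, which is irreducible on $V_i$, contrary to (P2).

For $n=6$ or $11$, the module $V_i$ is natural for $T_i\cong\SL(2,4)$. Elements of order $3$ fix no nonzero vector, so $c=2$. If $n=11$ then $|X_{ij}|=6$, contrary to (P2). If $n=6$, then for $k>2$ the subspaces $V_k^*\cap V_1^*$ and $V_k^*\cap V_2^*$ are distinct $\FF_4$-points of $V_k^*$. Hence $L^*=V_1^*+V_2^*$ has dimension $6$, and a $3$-cycle fixing $1$ and $2$ fixes no nonzero vector of it. But the irreducible $\FF_2A_6$-modules have dimensions $1,4,4,16$, so $L^*$ has a trivial composition factor, a contradiction.
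\end{proof}

\begin{prop}\label{as2}
If $X$ is almost simple, then $G$ is as in Line $4$ or $5$ of Table $\ref{table}$.
\end{prop}
\begin{proof}
Let $M=\FF_q^a$ and $S=\SL(M)$, or $M=\FF_2^4$ and $S=A_7$, so that $S$ maps onto $T$. We index blocks by nonzero vectors spanning the corresponding points, and write $S_x$ for the stabiliser of the vector $x$. The transvections with centre $x$ generate a noncyclic minimal normal subgroup of the block stabiliser (unless $S=A_7$, when there are none). By (H1) they act trivially on $V_x$. So $S_x$ acts on $V_x$ through $\SL(M/\la x\ra)$, and nontrivially by (P1).

We claim that $V_x$ is $M/\la x\ra$ or its dual, as an $\FF_pS_x$-module. If $(a,q)=(3,2)$ then $m-1$ divides $6$, and the claim holds. If $(a,q)=(3,3)$ then $m-1$ divides $48$ and $p\leq3$, so $m=9$ by (P3), and again it holds. Otherwise Theorem \ref{hering} leaves only the alternative that $a=3$, $q\in\{5,7,9,13\}$ and $p\nmid q$. In each such case a subgroup of order $q$ in $\SL(2,q)$ fixes no nonzero vector of $V_x$. But such a subgroup is induced by transvections with centre $y$, which act trivially on $V_y$ and so on $W_{xy}$. This proves the claim.

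Let $\ell=\la x,y\ra$ have dimension $2$, and let $D\leq S$ fix every vector of $\ell$. The stabiliser in $S_x$ of $\la y\ra$ leaves invariant just one proper nonzero $\FF_p$-subspace of $V_x$, and this determines $W_{xy}$. For $g\in D$ put $\chi_{xy}(g)=f_g(x)-f_g(y)\in W_{xy}$. If $W_{xy}$ is a quotient of $L$ depending only on $\ell$, then
\begin{equation}\label{three}
\chi_{xy}+\chi_{yz}=\chi_{xz}\qquad\text{for distinct points $x,y,z$ of $\ell$.}
\end{equation}

\emph{Case} (1): $V_x\cong x^\perp\leq M^*$. This includes all cases with $a=3$. Transporting one isomorphism by $S$, we regard $f\in L$ as a function $M\to M^*$ with $f(x)(x)=0$ and $f(0)=0$. The maps $f\mapsto f(x)(y)$ and $f\mapsto f(y)(x)$ both have kernel $L_x+L_y$. As $S$ is transitive on independent pairs, there is an additive bijection $\iota$ of $\FF_q$ with $f(x)(y)=\iota(f(y)(x))$ for all $x,y$ and all $f\in L$. So $f(x)(y)$ is biadditive, and hence is an alternating bilinear form. Thus $W_{xy}$ is the space of alternating forms on $\ell$, and (\ref{three}) holds.

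The group $D$ acts trivially on $W_{xy}$, so $\chi_{xy}$ is a homomorphism. It is nonzero by (P2), because the index of the image of $D$ in $X_{xy}$ has $p$-part less than $q$. This excludes $S=A_7$, where $D=A_4$. If $a\geq4$, then $D/D'$ is the abelianisation of $\SL(a-2,q)$, so $a=4$ and $q\leq3$. Now $\SL(\ell)$ is $2$-transitive on the points of $\ell$ and trivial on $D/D'$ and $W_{xy}$. So $\chi_{xy}$ does not depend on the pair, and (\ref{three}) makes it zero.

Hence $a=3$. The element $\diag(s,s^{-1},1)$ fixes both points, is trivial on $W_{xy}$, and fixes no nontrivial element of $D$ if $s\neq1$. So $q=2$, and $L$ is the space of all alternating forms. The Brauer character of $F$ takes the values $14,-1,0$ on elements of orders $1,3,7$. Therefore $F/L$ has one composition factor of dimension $3$ and one, which is projective, of dimension $8$. As $H^1(\GL(3,2),\FF_2^3)$ has order $2$, there is at most one choice for $\xi$, and $G$ is the group of Example \ref{oct}.

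\emph{Case} (2): $V_x\cong M/\la x\ra$ and $a\geq4$. Here $W_{xy}\cong M/\ell$. Let $Q=\Hom(M/\ell,\ell)$. Then $S\cap Q$ acts on $A_{xy}$ by translations. If it acts trivially, then Lemma \ref{gur}, applied to the image of $D$, gives $(a,q)=(5,2)$. Otherwise $M/\ell$ is isomorphic to its dual as an $\FF_pD$-module, so $a=4$. In that case consider an element fixing $x$, multiplying $y$ by $s$, and acting on $M/\ell$ as $A$, where $\det A=s^{-1}$. It acts on $\Hom(M/\ell,\la x\ra)\cong M/\ell$ as $sA$. If $q>2$, it follows that $\chi_{xy}$ vanishes on this subgroup, and by symmetry on $Q$, a contradiction.

So $q=2$, $a\in\{4,5\}$ and $c=d-1$. By (P3), $L$ has dimension $a$ and $X_x$ fixes a nonzero vector in it. Thus $L=M$ and $L_x=\la x\ra$, and (\ref{three}) holds. If $a=5$, each term of (\ref{three}) represents the unique nonzero class in $H^1(\GL(3,2),M/\ell)$, which is impossible.

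Now let $a=4$. It suffices to show that $H^1(X,F/L)$ has at most one nonzero element, for then $G$ is as in Example \ref{a7}. Restriction to $X\cap Q$ identifies $H^1(X_{xy},M/\ell)$ with $\ell^*$: for $A_8$ this follows from $Q\cong\ell\otimes M/\ell$, and for $A_7$ both groups have order $4$ and $X\cap Q$ contains no transvection. Only one nonzero element of $\ell^*$ is invariant under interchanging $x$ and $y$. So it is enough to prove that a class in $H^1(X,F/L)$ with trivial image in $H^1(X_{xy},M/\ell)$ is trivial.

For such a class, $X_{xy}$ fixes a unique point $e_{xy}\in A_{xy}=M/\la x,y\ra$. The sum $e_{xy}+e_{yz}+e_{zx}\in M/\la x,y,z\ra$ does not depend on the origins, so it is an $X$-equivariant function of the triple. On collinear triples it is fixed by $X_{xy}$, so is zero. On the other triples it is a constant in $\FF_2$, and summing over the triples in $\{x,y,x+y,z\}$ shows that this constant is zero.

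Suppose that $e_{xy}=0$ for all $x,y$ in a set $\Sigma$ of points, and let $z\notin\Sigma$. The $e_{xz}$, $x\in\Sigma$, are pairwise intersecting lines of the affine space $M/\la z\ra$. They have a common point if $|\Sigma|\leq2$ or $\Sigma$ spans $M/\la z\ra$, and we take it as origin in $B_z$. Treating the points of a basis first, we make every $e_{xy}$ zero. Then for each $g$ the lines $f_g(x)$ of $M$ meet pairwise. Hence they are concurrent, that is, $f_g\in L$.
\end{proof}

\section{The case when $X$ is affine}\label{sec:aff}

Let $X=N\rtimes X_0$, where $N$ is elementary abelian of order $r^e$ with $r$ prime. We index the blocks by $N$ and put $V=V_0$. Then $F$ is the module of all functions $N\to V$, with $N$ acting by translation. We identify $V$ with the constant functions.

\begin{prop}\label{equal}
We have $n=m$ and $V\leq L$.
\end{prop}
\begin{proof}
Suppose that $r\neq p$. Then $H^1(X,F/L)=H^1(X_0,V/(V\cap L))$. So $V\cap L=0$, and we may assume that $G=L\rtimes X$, where $X_0$ acts diagonally on $\Omega=N\times V$ and induces an affine group $Y$ on $V$. The map taking $b\in V$ to the $L$-orbit of $((0,b),(v,b))$ is affine and $X_{0v}$-equivariant, and so is onto $A_{0v}$. Hence a Sylow $p$-subgroup of $X_{0v}$ is transitive on the cosets of some hyperplane of $V$. It follows that $Y$ is transitive on affine hyperplanes, and so, by Block's lemma, on points.

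If $Y$ contains the translations, then $V$ is a noncyclic chief factor of $X_0$. By (H3), either $m=4$ and $n\geq9$, contrary to (P3), or $X_0$ is intransitive on $V\setminus\{0\}$. Otherwise $Y\cong\GL(3,2)$ by Lemma \ref{gur}. Then $n=49$ and $\SL(2,7)\leq X_0$ by Theorem \ref{hering}, and an element of order $7$ in $X_{0v}$ is irreducible on $V$, contrary to (P2).

Thus $r=p$. So $N$ fixes a nonzero element of $L$, and $V\leq L$. For $v\in N$ put
\[
U_v=\{f(v)-f(0):f\in L\},
\]
so that $W_{x,x+v}=V/U_v$ if $v\ne0$. For $0\neq\varphi\in V^*$, the vectors $v$ with $\varphi(U_v)=0$ are the common periods of the functions $\varphi f$, $f\in L$. They form a subspace, whose order $p^b$ is independent of $\varphi$. Counting pairs $(v,\varphi)$ gives $(p^e-1)(p^c-1)=(p^d-1)(p^b-1)$. For $1\le i\leq j$ the base $p$ digits of $(p^i-1)(p^j-1)$ have sum $j(p-1)$. Hence $\{e,c\}=\{d,b\}$, and $e=d$ because $c<d$.
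\end{proof}

\begin{prop}\label{onedim}
If $n\notin\calE$, then $X_0\leq\GammaL(1,n)$.
\end{prop}
\begin{proof}
Suppose not. As $p$ divides $|X_0|$ and $n\notin\calE$, Theorem \ref{hering} gives a quasisimple normal subgroup $S=\SL(a,q)$, $\Sp(a,q)$ or $G_2(q)$ of $X_0$, with $n=q^a$. By (P1) it acts nontrivially on $V$, so $V$ is a twist of $N$ by an automorphism of $S$. Fix $0\neq v\in N$. If $g\in X_0$ fixes $x$, then $g$ commutes with translation by $x$. So if $g$ also fixes $u$ and is trivial on a quotient $W$ of $V/U_u$, then
\begin{equation}\label{transl}
f_g(x+u)-f_g(x)=f_g(u)-f_g(0)\quad\text{in }W.
\end{equation}

\emph{Case} (1): $V^*\not\cong N$ as $\FF_pS$-modules. Then either $S=\SL(a,q)$ with $a\geq3$ and $V\cong N$, or $S=\Sp(4,q)$ with $q$ even and $V$ is the twist by a graph automorphism. Write $S_v=Q\rtimes\SL(b,q)$ with $Q=O_p(S_v)$, where $b=a-1$ or $2$ respectively. Then $V$ has a unique maximal $S_v$-submodule, and the quotient $W$ is natural for $\SL(b,q)$. On the quotient of $A_{0v}$ corresponding to $W$, the group $Q$ acts by translations, through the homomorphism $\chi_v(g)=f_g(v)-f_g(0)$. As $n\neq16$, Lemma \ref{gur} shows that $\chi_v\neq0$.

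In the linear case $Q\cong W^*$, so $a=3$. In the symplectic case $\chi_v$ kills the long root subgroup of $Q$, which $\SL(2,q)$ centralises. In both cases $\chi_v$ induces an $\FF_q$-linear map between natural $\SL(2,q)$-modules. Take $h=\diag(\lambda,\lambda^{-1},1)$ or $\diag(\lambda,1,1,\lambda^{-1})$, with $v$ the first basis vector. If $h$ acts on $W$ as $A$, then it acts on the natural quotient of $Q$ as $\lambda^2A$. (In the symplectic case the weights are $-\varepsilon_1\pm\varepsilon_2$ and $\varepsilon_1\pm\varepsilon_2$ respectively.) Therefore $\chi_{\lambda v}=\lambda^{-2}\chi_v$. By (\ref{transl}), $\chi_{\lambda v}$ is additive in $\lambda$. But $q\geq5$ since $n\notin\calE$, so $q-3$ is not a power of $p$ and $\lambda\mapsto\lambda^{q-3}$ is not additive.

\emph{Case} (2): $V^*\cong N$. Let $P$ be a Sylow $p$-subgroup of $X_{0v}$, and let $\varphi\ne0$ be a $P$-invariant functional on $V/U_v$. The fixed space of $P\cap S$ on $N$ is $\FF_qv$. So there is a unique $S$-isomorphism $N\to V^*$ taking $v$ to $\varphi$, and by uniqueness it commutes with $P$. We obtain an $SP$-invariant pairing $V\times N\to\FF_p$ with $\la U_x,x\ra=0$ for all $x$. For $g\in N\rtimes SP$ put
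\begin{equation}\label{rho}
\rho_g(x,y)=\la f_g(x)-f_g(y),\,x-y\ra .
\end{equation}
Then $g\mapsto\rho_g$ is a cocycle with values in the permutation module on ordered pairs of distinct blocks. By (P2), $\chi(g)=\rho_g(v,0)$ is a nonzero homomorphism on $S_vP$. Each of the four terms in the expansion of (\ref{rho}) is an affine function of $x$ or of $y$.

Suppose that $\chi(S_v)\neq0$. The commutator relations show that $S_v$ is perfect unless $S$ is $\SL(2,q)$, $\SL(3,2)$, $\SL(3,3)$, $\Sp(4,2)$, $\Sp(4,3)$, $\Sp(6,2)$ or $G_2(2)$. As $n\notin\calE$, we have $S=\SL(2,q)$. Choose $g\in S_v\cong\FF_q$ with $\chi(g)\neq0$. Conjugating by $\diag(\lambda,\lambda^{-1})$ and using (\ref{transl}), we find $\gamma\neq0$ such that
\[
\rho_g(\lambda v,\lambda'v)=\Tr\bigl(\gamma(\lambda-\lambda')^{q-3}\bigr)\qquad(\lambda,\lambda'\in\FF_q).
\]
Taking two differences in each variable kills the left side. So $\Tr(\gamma\lambda^{q-3})$ has degree at most $3$ as a polynomial over $\FF_p$, that is, the digit sum of $q-3$ is at most $3$. Then $q\in\{4,5,8,9,16\}$ and $n\in\calE$, a contradiction.

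So $\chi(S_v)=0$, and $\chi$ extends to a homomorphism on $N\rtimes SP$ which is trivial on $NS$. In particular $p$ divides $|X_0:S|$, so $q>2$. By Shapiro's lemma $\rho_g=\chi(g)+(g-1)\eta$ for some function $\eta$ on pairs. The group $S$ is transitive on ordered pairs of distinct $1$-spaces, non-perpendicular if $S$ is $\Sp(a,q)$ or $G_2(q)$. Hence some $g\in SP$ with $\chi(g)\neq0$ stabilises two distinct $1$-spaces $N_1$ and $N_2$. Sum $\rho_g$ over the $g$-invariant set $(N_1\times N_2)\setminus\{(0,0)\}$. The result is $(q^2-1)\chi(g)\neq0$. But it is $0$ by (\ref{rho}), since an affine function has sum $0$ over a space with more than two elements.
\end{proof}

\section{The one-dimensional case, and the proof of Theorem \ref{main}}\label{sec:one}

Now let $N=\FF_q$ and $X_0\leq\GammaL(1,q)$, where $n=m=q=p^d\notin\calE$. The group $X_{01}$ consists of field automorphisms, so $p\mid d$ by (P2). Thus $d\geq5$, and $d\geq10$ if $p=2$. Put $Z=X_0\cap\FF_q^*$, $\mu=|Z|$ and $t=(q-1)/\mu$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $d$, and $\ell\mid\mu$ since $t\mid d$.

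The Sylow $\ell$-subgroup of $Z$ is faithful and irreducible on $V$. So we may identify $V$ with $\FF_q$, with $z\in Z$ acting as $z^k$ for some $k$, and each element of $X_0$ acting with the same field automorphism as on $N$. By Hilbert's Theorem 90, after rescaling $V$, each element $x\mapsto zx^\tau$ of $X_0$ acts on $V$ as $y\mapsto z^ky^\tau$. Here $k$ may be any positive integer in its class modulo $\mu$. The map $x\mapsto x^k$ is equivariant, hence onto, so $\gcd(k,q-1)=1$.

Integers between $0$ and $q-1$ are written in base $p$, with positions indexed by $\ZZ/d$, so that multiplication by $p$ is a cyclic shift. The \emph{weight} is the digit sum, and the \emph{support} is the set of positions of nonzero digits. We need two arithmetic lemmas.

\begin{lemma}\label{short}
Let $\Sigma$ be a sum of at most $8$ terms $\pm p^i$, or of at most $10$ if $p=2$. If $\mu\mid\Sigma$, then $(q-1)\mid\Sigma$.
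\end{lemma}
\begin{proof}
Suppose not; then $t>1$. Let $x\mapsto\omega x^{p^u}$, with $u\mid d$, generate $X_0/Z$. Then $d/u=t|X_{01}|$, so $put\mid d$. This element is a $t$-cycle on $\FF_q^*/Z$. Hence each prime divisor of $t$ divides $p^u-1$, and so does $4$ if $4\mid t$.

Represent $\Sigma$ modulo $q-1$ with the least number $w$ of terms. Let $\gamma\geq d/w$ be the largest cyclic gap between consecutive exponents. After a shift all exponents are at most $d-\gamma$, so $\mu\leq|\Sigma|\leq p^{d-\gamma+1}-1$ and $t>p^{\gamma-1}$. Thus
\[
put\leq d\leq w\lceil\log_pt\rceil .
\]
With the divisibility conditions this leaves $(p,t,d)=(3,2,6)$, $(2,3,12)$ or $(2,9,36)$. The first two have $q\in\calE$. In the third, all gaps are at most $4$. Directly below each gap of length $4$ is one of length $1$, as otherwise a shift gives $|\Sigma|<2^{32}+2^{31}<\mu$. So $d\leq3w\leq30$, a contradiction.
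\end{proof}

\begin{lemma}\label{product}
Consider pairs $1\leq i\leq j\leq d/2$ with $i<d/2$, and with $j<d/2$ if $p=2$. If $(p^i-1)(p^j-1)\equiv\pm p^s(p^{i'}-1)(p^{j'}-1)\pmod{q-1}$ for two such pairs, then they are equal.
\end{lemma}
\begin{proof}
With exponents denoting repetition, the digits of $(p^i-1)(p^j-1)$ are
\[
0^{d-i-j}\,(p-1)^{i-1}\,(p-2)\,(p-1)^{j-i}\,0^{i-1}\,1 .
\]
The weight is $j(p-1)$, and that of the negative is $(d-j)(p-1)$. So $j=j'$. The minus sign requires $j=d/2$, and then it can be absorbed in $p^s$. Thus the two strings are cyclic shifts of each other.

For $p$ odd there is one run of nonzero digits if $i=1$. Otherwise there are two, and the longer is followed by exactly $i-1$ zeros. For $p=2$ the number of runs of ones is $1$, $2$ or $3$ according as $i=1$, $1<i=j$ or $1<i<j$. In the last case the lengths of successive runs of ones and zeros are $(i-1,1)$, $(j-i,i-1)$, $(1,d-i-j)$. A nontrivial rotation taking this sequence to the one for $i'$ forces $d=2j$. So $i=i'$ in all cases.
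\end{proof}

Call $(i,a,b)\in(\ZZ/d)^3$ a \emph{relation} if $i\neq0$, $a\neq b$ and
\[
k(p^i-1)\equiv p^b-p^a\pmod\mu .
\]
Then $(-i,b-i,a-i)$ is also a relation. By Lemma \ref{short}, $i$ determines $a$ and $b$. Multiplying by $p^{d/2}+1$ shows that $i=d/2$ if and only if $b-a=d/2$; we then speak of a \emph{half} relation.

Write each $f\in F$ as a polynomial $\sum_{\nu=0}^{q-1}c_\nu x^\nu$. Its \emph{degree} is the largest weight of an exponent that occurs, and the exponents of that weight are \emph{leading}. Fix $\beta\neq0$ with $\Tr(\beta U_1)=0$. Then $\Tr(\beta f)$ is invariant under $x\mapsto x+1$ for all $f\in L$.

\begin{lemma}\label{move}
Let $\nu$ be a leading exponent of $f\in L$, and let $a$ be in its support. Then there is a relation $(i,a,b)$ such that digit $b$ of $\nu$ is less than $p-1$ and $\nu^*=p^{-i}(\nu-p^a+p^b)$ is a leading exponent of $f$.
\end{lemma}
\begin{proof}
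The function $z^{-k}f(zx)$ lies in $L$ for each $z\in Z$. By independence of the characters of $Z$, the polynomial
\[
g=\sum(\beta c_{\nu'})^{p^i}x^{p^i\nu'},\quad\text{summed over }(i,\nu')\text{ with }p^i(\nu'-k)\equiv\nu-k\pmod\mu,
\]
is invariant under $x\mapsto x+1$. Its exponents are distinct, because the $kp^i$ are distinct modulo $\ell$. By Lucas' theorem, the coefficient of $x^{\nu-p^a}$ in $g(x+1)-g(x)$ has a nonzero contribution from $x^\nu$. Any other contribution comes from an exponent $p^i\nu'=\nu-p^a+p^b$ with $b\neq a$ and no carry. There must be one, and then $(i,a,b)$ is a relation.
\end{proof}

\begin{prop}\label{exponent}
After twisting $V$ by a field automorphism, we may take $k=1$, or $p=2$ and $k=1+2^r$ with $0<r<d/2$.
\end{prop}
\begin{proof}
We first show that $C_L(Z)\neq0$. Lift $Z$ to a subgroup of $G_{B_0}$. If $C_L(Z)=0$, the normaliser of this lift in $G_{B_0}$ is a complement to $L$, and fixes the unique fixed point of $Z$ in $B_0$. Its subgroup corresponding to $X_{01}$ also fixes a point of $B_1$, since $H^1(X_{01},\FF_q)=0$. This contradicts (P2).

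Let $0\neq h\in C_L(Z)$ have degree $s$. All exponents of $h$ are congruent to $k$ modulo $\mu$, and so are coprime to $q-1$. In particular $s$ is odd if $p$ is odd. It therefore suffices to prove that $s\leq2$. Suppose that $s\geq3$. Call a relation \emph{balanced} if $b-a=\pm i$.

\emph{Case} (1): some relation $(i,a,b)$ is not balanced. For any relation $(i',a',b')$, Lemma \ref{short} gives
\[
(p^i-1)(p^{b'}-p^{a'})\equiv(p^{i'}-1)(p^b-p^a)\pmod{q-1}.
\]
By Lemma \ref{product}, either $i'=\pm i$, or $p=2$ and $(i',a',b')$ is a half relation. If $p$ is odd, Lemma \ref{move} shows that every leading exponent $\nu$ has support in $\{a,b-i\}$. If digit $a$ were at least $2$, then $\nu^*$ would have $a-i$ in its support, which is impossible. The same holds for digit $b-i$, so $s\leq2$.

If $p=2$, there must be a half relation $(d/2,a',a'+d/2)$, and the only leading exponent $\nu$ has support $\{a,b-i,a'\}$. So $\nu^*=\nu$ in Lemma \ref{move}. For the half relation this gives $b-i=a+d/2$. For $(i,a,b)$ it gives $a'=a+i$ and $b=a+3i$. Thus $4i=0$ and $b-a=-i$, a contradiction.

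\emph{Case} (2): all relations are balanced. Each has the form
\[
(k-\varepsilon p^e)(p^i-1)\equiv0\pmod\mu,
\]
with $(\varepsilon,e)=(1,a)$ if $b-a=i$, and $(\varepsilon,e)=(-1,b)$ if $b-a=-i$. A half relation has both forms. For two relations, reduction modulo $\ell$ shows that $(\varepsilon',e')$ is $(\varepsilon,e)$ or $(-\varepsilon,e+d/2)$. In the second case $(p^{d/2}+1)(p^i-1)(p^{i'}-1)$ is divisible by $\mu$, and so by $q-1$. Then $p^{d/2}-1$ divides $(p^i-1)(p^{i'}-1)$, which forces $i$ or $i'$ to be $d/2$. Hence one pair $(\varepsilon,e)$ serves for all relations.

If $\varepsilon=1$, every leading exponent has support $\{e\}$. But $\nu^*=(s-1)p^{e-i}+p^e$ does not. So $\varepsilon=-1$, and all relations are of the form $(i,e+i,e)$. Then $e$ is not in the support of any leading exponent. It follows that a leading exponent $\nu$ has digits at most $1$, as otherwise $e$ would be in the support of $\nu^*$. Put $w=\nu+p^e$, with support $J$ of size $s+1\geq4$. Then $w(p^{a-b}-1)\equiv0\pmod\mu$ for all $a,b\in J$.

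Let $g=\Tr(\beta h)$. For $a\in J$, the exponent $w-p^a\equiv p^{a-e}k$ occurs in $g$, with coefficient $\kappa_a\neq0$ say. By the form of the relations, the only exponents of $g$ contributing to $x^{w-p^a-p^b}$ in $g(x+1)-g(x)$ are $w-p^a$ and $w-p^b$. So $\kappa_a+\kappa_b=0$ for distinct $a,b\in J$. Hence $p=2$ and the $\kappa_a$ are equal.

As $|J|\geq4$, we can choose distinct $a_1,a_2,a_3\in J$ with $\gamma=\gcd(a_2-a_1,a_3-a_1,d)\leq d/4$. Put $\alpha=2^{a_1}+2^{a_2}+2^{a_3}$. The three exponents $w-2^{a_i}$ contribute $3\kappa_{a_1}\neq0$ to the coefficient of $x^{w-\alpha}$ in $g(x+1)-g(x)$. So $g$ has a further exponent $w-\alpha+\alpha'$, where $\alpha'$ has weight $1$ or $2$. It is congruent modulo $\mu$ to $2^j(w-2^e)$ for some $j$, so
\[
\Sigma:=\alpha'+2^{j+e}-\alpha\equiv(2^j-1)w\pmod\mu .
\]
For $i=2,3$, the product $\Sigma(2^{a_i-a_1}-1)$ is divisible by $\mu$, and has at most $10$ terms after cancellation. By Lemma \ref{short}, $\Sigma(2^\gamma-1)\equiv0\pmod{q-1}$. Thus
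\[
\alpha'+2^{j+e}\equiv\alpha+2^{a_1}y\,\frac{q-1}{2^\gamma-1}\pmod{q-1},\qquad 0\leq y\leq2^\gamma-2 .
\]
If $y>0$, then after a shift the right side has $d/\gamma\geq4$ nonzero digits in base $2^\gamma$, whereas the left side has weight at most $3$. So $y=0$ and $\alpha'=\alpha-2^{a_i}$ for some $i$. The further exponent is then $w-2^{a_i}$, a contradiction.
\end{proof}

\begin{prop}\label{groups}
The group $G$ is as in Theorem $\ref{main}(4)$.
\end{prop}
\begin{proof}
We first describe $L$. If $k=1$, the relations are the $(i,0,i)$. By Lemma \ref{move} a nonzero leading exponent $\nu$ has support $\{0\}$, and so does $\nu^*$. Hence $\nu=1$, and $L$ consists of functions $ax+b$.

Let $k=1+\theta$ with $\theta=2^r$. By Lemma \ref{short}, $i$ occurs in a relation if and only if $k(2^i-1)$ has a single cyclic run of ones. Its digits, omitting leading zeros, are $1^i0^{r-i}1^i$ for $i\leq r$, and $1\,0^r1^{i-r-1}0\,1^r$ for $r<i\leq d/2$. So the relations are $(r,0,2r)$ and $(-r,r,-r)$, together with $(d/2,-1,r)$ if $d=2r+2$. By Lemma \ref{move}, the support of a leading exponent lies in $\{0,r,-1\}$. It does not contain both $-1$ and $r$. It is not $\{0,-1\}$, since then $\nu^*$ would have $d/2$ in its support. So the nonzero leading exponents are among $k$, $1$, $\theta$ and, if $d=2r+2$, $q/2$. Averaging over $Z$ shows that the term in $x^k$ of an element of $L$ lies in $L$. Thus $L\leq\Phi$. Moreover, by Lemma \ref{move}, an element of degree $1$ which involves $x^\theta$ also involves $x$.

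An alternating biadditive map $\kappa:\FF_q\times\FF_q\to\FF_q$ is a combination of the maps $u^{p^i}v^{p^j}-u^{p^j}v^{p^i}$ with $i\neq j$. Hence Lemma \ref{short} gives:
\begin{itemize}
\item[$(*)$] if $\kappa(zu,zv)=z^e\kappa(u,v)$ for all $z\in Z$, then only terms with $p^i+p^j\equiv e\pmod{\mu}$ occur; in particular $\kappa=0$ if $e$ is $0$ or a power of $p$.
\end{itemize}

Let $L_*=V$ if $k=1$, and otherwise let $L_*$ consist of the elements of $L$ of degree at most $1$. Let $P$ be the preimage of $N$ in $G$, and regard $Z$ as a subgroup of $G_\alpha$, where $\alpha\in B_0$. Both $N$ and $Z$ centralise $L/L_*$, so $P/L_*$ is abelian by $(*)$. Hence $P_*/L_*=[P/L_*,Z]$ defines a normal subgroup $P_*$ of $G$ with $P_*/L_*\cong N$.

Suppose that $k=1$. Then $P_*$ is regular, and abelian by $(*)$. Its two $Z$-composition factors are isomorphic to $N$, so it is a module of length $2$ for the Galois ring of order $q^2$. It is therefore that ring or $\FF_q^2$. As $Z$ centralises $L_\alpha$, it is normal in $G_\alpha$, so $G_\alpha$ acts semilinearly. Each element induces the same map on $V$ as on $P_*/V$. In either case $G\leq\AGammaL(1,R)$, with $P_*$ the group of translations.

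Now let $k=1+\theta$. The group $P_*/V$ is a central extension of $N$ by the space $L_*/V$ of additive functions. Let $\kappa(u,v)\in L_*/V$ be its commutator map, and $\lambda_u\in L_*/V$ its squaring map. An element $z\in Z$ multiplies the coefficient of $x^\nu$ by $z^{k-\nu}$. So $(*)$ and Lemma \ref{short} give
\[
\kappa(u,v)(x)=\gamma\,(u^\theta v^{1/2}+u^{1/2}v^\theta)\,x^{1/2}
\]
for a constant $\gamma$. The identity $[g^2,g']=[g,g']^g[g,g']$ in $P_*$ yields
\[
\lambda_u(v)=\kappa(u,v)(u)=\gamma\,(u^{\theta+1/2}v^{1/2}+uv^\theta).
\]
As this function of $v$ has no term in $v$, it has none in $v^\theta$. So $\gamma=0$, and $P_*/V$ is elementary abelian.

By Maschke's theorem $P_*=L_*P_0$, where $P_0$ is a regular $Z$-invariant central extension of $N$ by $V$. Its squaring map is quadratic and $Z$-equivariant, so by Lemma \ref{short} it is $u\mapsto\delta u^k$ for some $\delta$. The squaring map determines the extension. Thus $P_0$ is isomorphic to the group of maps $(x,y)\mapsto(x+u,\,y+b+\delta u^\theta x)$, by an isomorphism which is the identity on $V$ and $N$. As $|Z|$ is odd, it may be chosen $Z$-equivariant. So after conjugating by an element of $F$, we may assume that $P_0$ is this group and that $Z$ acts by $(x,y)\mapsto(zx,z^ky)$. Then $P\leq\Gamma_\theta(q)$.

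Finally $G=PN_G(Z)$. An element of $N_G(Z)$ has the form $fg$ with $g\in X_0$ and $f\in C_F(Z)$. Let $F_1$ be the space of functions of degree at most $1$. Both $fg$ and $g$ normalise $F_1P_*=F_1\rtimes N$, and hence so does $f$. Thus $f$ has degree at most $2$. Being $Z$-invariant, it is a multiple of $x^k$ by Lemma \ref{short}. Therefore $G\leq\Gamma_\theta(q)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
If $H$ is almost simple, the result is \cite[Theorem 1.2]{DGLPP}. If $K=1$, then $G$ is semiprimitive. Otherwise, by Section \ref{sec:red}, $G$ is $2$-full, or semiprimitive, or in Line 3 of Table \ref{table}, or satisfies Hypothesis \ref{hyp2}. In the last case, Proposition \ref{as2} applies if $X$ is almost simple, and Propositions \ref{equal}, \ref{onedim} and \ref{groups} apply if $X$ is affine. For the converse, see the Introduction and the references in Table \ref{table}.
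\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
Every element of $\calE$ satisfies (ii) or (iii), so the conditions are necessary by Theorem \ref{main}. In Lines 1 to 3 of Table \ref{table}, $K$ is faithful and not regular on each block, so these groups are neither $2$-full nor semiprimitive. The other parameters are realised by Examples \ref{oct}, \ref{a7}, \ref{ring} and \ref{small}.
\end{proof}

\end{document}
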